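\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[british]{babel}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sub}{\mathbf{Sub}}
\newcommand{\Lex}{\mathbf{Lex}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\Ex}{\mathbf{Ex}}
\newcommand{\Fact}{\mathbf{Fact}}
\newcommand{\PhiEx}{\Phi\text{-}\mathbf{Ex}}
\newcommand{\TAlg}{T\text{-}\mathbf{Alg}}
\newcommand{\PsTAlg}{\mathbf{Ps}\text{-}T\text{-}\mathbf{Alg}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\eq}{\mathrm{eq}}
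\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\free}{\mathsf F}
\newcommand{\R}{\mathscr R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\tto}{\Rightarrow}
\newcommand{\pair}{\rightrightarrows}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\colim}{colim}

\title[The failure of two-dimensional monadicity]{Exactness conditions,\\
stable factorisation systems\\ and the failure of two-dimensional monadicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N15, 18E08, 18C15, 18A32, 03G30}

\begin{document}

\begin{abstract}
Regular categories are monadic over finitely complete categories, which are in turn monadic over categories. We settle the question of whether regular categories are themselves the algebras for a 2-monad or a pseudomonad on $\Cat$. They are not, and neither are Barr-exact categories, coherent categories, adhesive categories or pretoposes. These results are instances of one theorem about exactness conditions in the sense of Garner and Lack, which also classifies the monadic conditions among the infinitary ones that include images and coproducts. For regular categories, we show that no other choice of forgetful 2-functor is monadic either. Finally, we prove that the free regular category on any small category is Barr-exact, and that the algebras for the free regular category pseudomonad are the finitely complete categories equipped with a stable proper factorisation system.
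\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two-dimensional monad theory \cite{Law69,BKP89} describes structure on a category as universal algebra describes structure on a set: by operations and equations. The arity of an operation may be any small category, and an equation may assert that a natural transformation is invertible, so the method has a wide reach. Monoidal categories, categories with limits or colimits of given shapes, lextensive categories and abelian categories are all the algebras for 2-monads on $\Cat$.

Several of the basic doctrines of categorical logic are missing from this list: regular categories, Barr-exact categories, coherent categories and pretoposes. Each is monadic over the 2-category $\Lex$ of finitely complete categories \cite{GL12}, and $\Lex$ is monadic over $\Cat$, but a composite of monadic 2-functors need not be monadic. The general theory of these doctrines has therefore been developed by other means \cite{Bou21,DO22,GT26}. To our knowledge, it has not been decided for any of them whether a monad on $\Cat$ would suffice. We decide this here. Two examples show where the difficulty lies.

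Consider first regular categories. Taking images is an operation whose arity is the interval category: it factors each morphism $f$ as $m_f \circ e_f$. That $m_f$ is monic, and that the factorisation is stable under pullback, are equations. What singles out the regular image is an implication, the principle of unique choice:
\begin{equation}\label{unique-choice}
  \text{if $f$ is monic, then $e_f$ is invertible.}
\end{equation}
An implication may well be equivalent to a system of equations. For instance, if coequalisers are available, then \eqref{unique-choice} can be replaced by the invertibility of the comparison from the coimage of $f$ to its image. To rule out any such replacement, we need a structure that satisfies all the equations of regular categories, of every arity, but not \eqref{unique-choice}. We find one on the category $\Sub$ of sets equipped with a subset. There is a functor onto $\Sub$ from the topos of coreflexive pairs of functions,
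\[
  (d, d' \colon X \pair Y) \quad\longmapsto\quad (X, \{x \in X \mid dx = d'x\}),
\]
and every operation of regular categories descends along it. However, it sends the surjection of pairs $(1 \pair 2) \to (1 \pair 1)$ to the non-invertible monomorphism $(1, \varnothing) \to (1, 1)$, so \eqref{unique-choice} fails for the induced structure.

Consider next pretoposes. These admit many more operations, such as symmetric powers, and it is no longer clear that all of them descend to $\Sub$. Some set-theoretic operations do not, the simplest being the set $\pi_0$ of connected components of a graph. Our main observation is that this is the only obstruction: any operation that fails to descend can be combined with images and coproducts to compute $\pi_0$. By compactness, the operations of a pretopos cannot compute $\pi_0$. Those of a pretopos with stable countable coproducts can, and such pretoposes are in fact monadic.

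We carry out this argument for arbitrary exactness conditions in the sense of Garner and Lack (Theorem~\ref{obstruction}). It follows that regular, Barr-exact, coherent and adhesive categories and pretoposes are neither 2-monadic nor pseudomonadic over $\Cat$ (Corollary~\ref{classical}). It also follows that, for an uncountable regular cardinal $\kappa$, exactly one $\kappa$-ary exactness condition that includes images and $\kappa$-small coproducts is monadic, namely that of being a $\kappa$-pretopos (Theorem~\ref{classification}).

For regular categories we go further in two directions. First, the failure does not depend on the forgetful 2-functor: $\Reg$ is not biequivalent to the 2-category of algebras for any 2-monad or pseudomonad on any power of $\Cat$ (Theorem~\ref{abstract}). Second, we determine what the equations of regular categories do axiomatise. Regular and Barr-exact categories induce the same pseudomonad $T$ on $\Cat$, and there is a biequivalence
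\[
  \PsTAlg \simeq \Fact,
\]
where $\Fact$ is the 2-category of finitely complete categories with a stable proper factorisation system (Theorem~\ref{hull}). Thus \eqref{unique-choice} is exactly what is lost.

\subsection{Outline of the paper}

Section~\ref{conventions} fixes conventions, and Section~\ref{background} recalls what we need about monadicity and lex colimits. In Section~\ref{quotients}, we show that the objects of a monadic 2-category are closed under a certain kind of quotient. In Section~\ref{failure}, we apply this to the functor above and obtain the results on general exactness conditions. Section~\ref{changing} treats arbitrary forgetful 2-functors from $\Reg$, and Section~\ref{factorisation} identifies the algebras for the free regular category pseudomonad. Section~\ref{future} lists the cases that we leave open. Appendix~\ref{appendix} contains a strictification lemma, which lets us treat 2-monads and pseudomonads together.

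\subsection{Related work}

\subsubsection{Exactness conditions in two-dimensional algebra}

Garner and Lack \cite{GL12} present exactness conditions as pseudomonads on $\Lex$, and we use their framework throughout. Bourke \cite{Bou21} shows that the 2-categories of regular and Barr-exact categories are accessible and admit flexible limits. Di Liberti and Osmond \cite{DO22} study the bipresentability of these doctrines by passing through $\Lex$. Gambino and Tendas \cite{GT26} treat them as models of isoregular theories, and remark in their introduction that the examples of interest are not necessarily 2-monadic or pseudomonadic. Our results show that these doctrines do require a framework more general than monads on $\Cat$.

\subsubsection{Factorisation systems}

Factorisation systems were exhibited as algebras for a 2-monad on $\Cat$ by Korostenski and Tholen \cite{KT93}, and the proper ones by Grandis \cite{Gra02}. Kelly \cite{Kel91} studied stable proper factorisation systems as a generalisation of regular categories. The presentation of $\Fact$ in Proposition~\ref{fact-monadic} is a routine extension of this work. The new content of Theorem~\ref{hull} is that the free algebras are regular, and even Barr-exact. The latter fact is reminiscent of Lumsdaine's theorem that cocategories in a coherent category are coequivalence relations \cite{Lum11}.

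\subsubsection{Quotients of algebras}

Theorem~\ref{descent} is a variant of the easy half of Beck's monadicity theorem, whose version for pseudomonads is due to Le Creurer, Marmolejo and Vitale \cite{LMV02}. Its hypothesis is modelled on that of Day's reflection theorem \cite{Day72}. We prove it directly, because we also need it for the strict algebras of a 2-monad.

\section{Notational conventions}\label{conventions}

\subsection{Notation}

We abbreviate \emph{finitely complete} and \emph{finite-limit-preserving} to \emph{lex}. A \emph{$C$-set} is a functor $C \to \Set$. A \emph{graph} $\Gamma$ is a parallel pair of functions $\Gamma_1 \pair \Gamma_0$, and $\pi_0 \Gamma$ is its coequaliser. A \emph{coreflexive pair} consists of morphisms $d, d' \colon X \pair Y$ together with a common retraction $r \colon Y \to X$. We write $\R$ for the category indexing coreflexive pairs, and $\Eq(d, d')$ for the equaliser. Factorisation systems are orthogonal. In calculations with a pseudomonad, we suppress its coherence isomorphisms.

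\subsection{Size conventions}

The objects of $\Cat$, $\Lex$, $\Reg$ and so on are small categories, and we tacitly replace an essentially small category by an equivalent small one. Classes of weights are sets. The letters $\kappa$ and $\lambda$ denote infinite regular cardinals, and $\Set_\kappa$ is the small category of sets hereditarily of cardinality less than $\kappa$. We make no assumption of rank on our monads.

\section{Background on monadicity and lex colimits}\label{background}

\subsection{Monadicity}

For a pseudomonad $T$, we write $\PsTAlg$ for the 2-category of pseudoalgebras, pseudomorphisms and algebra 2-cells. If $T$ is a 2-monad, $\TAlg$ is the full sub-2-category of strict algebras, as in \cite{BKP89}.

\begin{definition}
Let $I$ be a set. A pseudofunctor $V \colon \mathscr A \to \Cat^I$ is \emph{pseudomonadic} if there are a pseudomonad $T$ on $\Cat^I$ and a biequivalence $\mathscr A \simeq \PsTAlg$ that identifies $V$, up to pseudonatural equivalence, with the forgetful 2-functor. It is \emph{2-monadic} if the same holds with $T$ a 2-monad and with $\TAlg$ in place of $\PsTAlg$. It is \emph{monadic} if it is at least one of the two.
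\end{definition}

Suppose that $V$ is monadic. By transport of structure, each $VA$ is a pseudoalgebra, with action $a$ say, and $V$ lifts to a pseudofunctor $\mathscr A \to \PsTAlg$ that is an equivalence on hom-categories. In particular, $V$ is locally faithful. The free algebras provide a left biadjoint $\free$. We write $D^\sharp \colon \free C \to A$ for the transpose of $D \colon C \to VA$, and similarly for 2-cells. Under the equivalence $V \free C \simeq TC$, the morphism $V D^\sharp$ corresponds to $a \circ TD$, naturally in $D$.

Our positive results use the standard theory of presentations.

\begin{proposition}[{\cite[\S6]{BKP89}, \cite[\S\S5, 7]{Lac10}}]\label{presentations}
Suppose that a structure on a category $B$ is specified by successively giving sets of
\begin{enumerate}
  \item functors $B^C \to B$, for fixed small categories $C$;
  \item natural transformations between functors $B^C \to B$ derived from earlier data;
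  \item equations between derived natural transformations, and requirements that derived natural transformations be invertible.
\end{enumerate}
Take as morphisms the functors equipped with a natural isomorphism for each datum in \textup{(1)}, compatibly with the data in \textup{(2)}. Take as 2-cells the natural transformations compatible with these isomorphisms. The resulting 2-category is both 2-monadic and pseudomonadic over $\Cat$.
\end{proposition}

The two conclusions hold together because the 2-monad is built from free ones by coinserters, coequifiers and coinverters. It is therefore flexible, so each of its pseudoalgebras is isomorphic to a strict algebra. Limits and colimits of given shapes are specified in this way by adjoints to the diagonal functors. The morphisms are then the functors preserving them, and the 2-cells are all natural transformations.

\subsection{Lex colimits}

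A \emph{lex weight} is a presheaf $\varphi$ on a small lex category $K$. Given a class $\Phi$ of lex weights, a \emph{$\Phi$-lex-colimit} is a colimit $\varphi \star D$ with $\varphi \in \Phi$ and $D$ lex. Garner and Lack define the notion of \emph{$\Phi$-exact category}. Such a category is lex and admits $\Phi$-lex-colimits, and a functor is \emph{$\Phi$-exact} if it preserves finite limits and $\Phi$-lex-colimits. We write $\PhiEx$ for the 2-category of small $\Phi$-exact categories, $\Phi$-exact functors and natural transformations. We need only the following facts.

\begin{theorem}[{\cite[\S\S3--4]{GL12}}]\label{lex-colimits}
Let $\Phi$ be a class of lex weights.
\begin{enumerate}
  \item Every Grothendieck topos is $\Phi$-exact. A small lex category with $\Phi$-lex-colimits is $\Phi$-exact if and only if it admits a fully faithful functor into a Grothendieck topos that preserves finite limits and $\Phi$-lex-colimits.
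  \item For a small lex category $K$, the closure of the representables in $[K^\op, \Set]$ under finite limits and $\Phi$-lex-colimits is the free $\Phi$-exact category on the lex category $K$.
\end{enumerate}
\end{theorem}

We call $\Phi$ \emph{$\kappa$-ary} if each of its weights is a $\kappa$-small colimit of representables. In this case $\Set_\kappa$ and $\Set_\kappa^\R$ are $\Phi$-exact, with structure computed as in $\Set$.

\begin{example}\label{weights}
There are $\omega$-ary weights for \emph{images} (that is, coequalisers of kernel pairs), quotients of equivalence relations, finite coproducts, finite unions of subobjects, and pushouts along monomorphisms \cite[\S5]{GL12}. We obtain regular categories from the weight for images. Adding quotients of equivalence relations gives Barr-exact categories, adding finite unions gives coherent categories, and adding both quotients and finite coproducts gives pretoposes. The weight for pushouts along monomorphisms gives adhesive categories.
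\end{example}

\subsection{Operations}

\begin{definition}
Let $C$ be a small category. Denote by $\Op_\Phi(C)$ the smallest replete full subcategory of the category of functors $\Set^C \to \Set$ that contains the evaluation functors $\ev_c$ and is closed under pointwise finite limits and $\Phi$-lex-colimits. Its objects are the \emph{$\Phi$-operations} of arity $C$.
\end{definition}

For a finitely presentable $C$-set $A$, we write $h^A = \Set^C(A, -)$. These functors span the free lex category $LC$ on $C$.

\begin{lemma}\label{operations}
Let $\Phi$ be a class of lex weights.
\begin{enumerate}
  \item The functor $c \mapsto \ev_c$ exhibits $\Op_\Phi(C)$ as the free $\Phi$-exact category on $C$. The $\Phi$-exact extension of a $C$-set $X$ is $G \mapsto G(X)$.
  \item If $G \in \Op_\Phi(C)$ and $H \colon C \to \Op_\Phi(C')$ is a functor, then $X \mapsto G(H(-)(X))$ belongs to $\Op_\Phi(C')$.
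\end{enumerate}
\end{lemma}

\begin{proof}
Every $\Phi$-operation preserves filtered colimits. Restriction to the finitely presentable $C$-sets therefore identifies $\Op_\Phi(C)$ with the closure of the representables in $[(LC)^\op, \Set]$ under finite limits and $\Phi$-lex-colimits. Since evaluation at $X$ is $\Phi$-exact, (1) follows from Theorem~\ref{lex-colimits}(2). For (2), the $G$ for which the claim holds include the $\ev_c$ and are closed under finite limits and $\Phi$-lex-colimits.
\end{proof}

\section{Quotients of algebras}\label{quotients}

In this section, we isolate the property of monadic pseudofunctors that exactness conditions will fail to have.

\begin{definition}
A \emph{split localisation} in $\Cat^I$ is a morphism $q \colon A \to B$ equipped with morphisms $s \colon B \to A$ and $Z \colon A \to A$ and 2-cells
\[
  1_A \overset{\varepsilon}{\Longleftarrow} Z \overset{\varepsilon'}{\Longrightarrow} sq,
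\]
such that $qs = 1_B$, and $q\varepsilon$ and $q\varepsilon'$ are identities.
\end{definition}

\begin{lemma}\label{restriction}
Let $q$ be a split localisation and let $T$ be a pseudofunctor on $\Cat^I$. For each $n \geq 0$ and each $X \in \Cat^I$, precomposition with $T^n q$ is a fully faithful functor $\Cat^I(T^n B, X) \to \Cat^I(T^n A, X)$.
\end{lemma}

\begin{proof}
Consider the weaker structure in which there is an isomorphism $\sigma \colon qs \cong 1$, the 2-cells $q\varepsilon$ and $q\varepsilon'$ are invertible, and $\sigma q \cdot q\varepsilon' = q\varepsilon$. Pseudofunctors preserve such structure, so it suffices to treat $n = 0$ under these weaker assumptions. Faithfulness follows from the existence of $\sigma$. Given $\alpha \colon Hq \tto H'q$, put $\beta = H'\sigma \cdot \alpha s \cdot H\sigma^{-1}$. Naturality of $\alpha$ gives
\[
  \alpha \cdot Hq\varepsilon = H'q\varepsilon \cdot \alpha Z,
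  \qquad
  \alpha sq \cdot Hq\varepsilon' = H'q\varepsilon' \cdot \alpha Z.
\]
Eliminating $\alpha Z$ yields $\alpha = \beta q$.
\end{proof}

\begin{theorem}\label{descent}
Let $V \colon \mathscr A \to \Cat^I$ be monadic, let $A \in \mathscr A$, and let $q \colon VA \to B$ be a split localisation. Suppose that
\begin{enumerate}
  \item the 2-cells $q \circ V(\varepsilon^\sharp)$ and $q \circ V({\varepsilon'}^\sharp)$ are invertible;
  \item there are a morphism $\pi \colon A \to S$ in $\mathscr A$ and a componentwise faithful $p \colon B \to VS$ with $pq = V\pi$.
\end{enumerate}
Then there are a morphism $\hat q \colon A \to \hat B$ in $\mathscr A$ and an equivalence $V\hat B \simeq B$ under which $V\hat q$ is isomorphic to $q$.
\end{theorem}

\begin{proof}
Let $(T, \mu, \eta)$ be the monad, and let $a$ be the action on $VA$. Put $b = q \circ a \circ Ts \colon TB \to B$. By (1), the 2-cells $qa \circ T\varepsilon'$ and $qa \circ T\varepsilon$ are invertible, so we have an isomorphism
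\[
  \bar q \colon\quad b \circ Tq = qa \circ T(sq) \;\cong\; qa \circ TZ \;\cong\; qa.
\]
By Lemma~\ref{restriction}, there are unique isomorphisms $\beta \colon b \circ Tb \cong b \circ \mu$ and $\beta_0 \colon 1 \cong b \circ \eta$ whose restrictions along $T^2 q$ and $q$ respectively are the composites
\begin{gather*}
  b \circ Tb \circ T^2 q \cong b \circ Tq \circ Ta \cong qa \circ Ta \cong qa \circ \mu \cong b \circ Tq \circ \mu \cong b \circ \mu \circ T^2 q, \\
  q \cong qa \circ \eta \cong b \circ Tq \circ \eta \cong b \circ \eta \circ q.
\end{gather*}
Here each step is given by $\bar q$, by a constraint of the pseudoalgebra $VA$, or by pseudonaturality of $\mu$ or $\eta$. These two defining equations are precisely the axioms for $(q, \bar q)$ to be a pseudomorphism. Substitute them into the associativity axiom for $(b, \beta, \beta_0)$ restricted along $T^3 q$, and into the unit axiom restricted along $Tq$. After cancelling invertible 2-cells, one obtains the corresponding axioms for $VA$ whiskered by $q$, just as when a pseudoalgebra is transported along an equivalence. Restriction is faithful, so $B$ is a pseudoalgebra and $q$ is a pseudomorphism. If $V$ is pseudomonadic, we are done.

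Suppose that $V$ is 2-monadic, and let $a_S$ be the action on $VS$. By Lemma~\ref{restriction}, there is a unique isomorphism $\bar p \colon a_S \circ Tp \cong pb$ whose composite with $\bar q$ is the pseudomorphism constraint of $V\pi$. The pseudomorphism axioms for $(p, \bar p)$ hold after restriction along $T^2 q$ and $q$, because they hold for $q$ and $V\pi$. Hence they hold. Since $VS$ is equivalent to a strict algebra, so is $B$, by Lemma~\ref{strictification}. Thus $B$ is equivalent as a pseudoalgebra to some $V\hat B$. Finally, $\hat q$ exists because $\mathscr A \to \PsTAlg$ is an equivalence on hom-categories.
\end{proof}

\section{The failure of monadicity}\label{failure}

Denote by $\Sub_\kappa$ the category whose objects are pairs $(X, P)$ with $X \in \Set_\kappa$ and $P \subseteq X$, and whose morphisms are the functions preserving the subsets. We shall apply Theorem~\ref{descent} to the functor
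\[
  \eq \colon \Set_\kappa^\R \to \Sub_\kappa, \qquad (d, d' \colon X \pair Y) \mapsto (X, \Eq(d, d')).
\]

\subsection{Gluing along a graph}\label{gluing}

Let $d, d' \colon X \pair Y$ be a coreflexive pair of $C$-sets, with retraction $r$ and equaliser $E \subseteq X$. Write $j, j' \colon X \pair X +_E X$ for the cokernel pair of $E \subseteq X$.

\begin{definition}
For a graph $\Gamma$, let $Y[\Gamma]$ be the universal $C$-set equipped with morphisms
\[
  \omega \colon E \to Y[\Gamma], \qquad
  \iota_v \colon X \to Y[\Gamma] \quad (v \in \Gamma_0), \qquad
  \gamma_e \colon Y \to Y[\Gamma] \quad (e \in \Gamma_1),
\]
such that each $\iota_v$ restricts to $\omega$, and such that $\gamma_e d = \iota_v$ and $\gamma_e d' = \iota_w$ for each edge $e \colon v \to w$.
\end{definition}

Because of the common retraction, $d$ and $d'$ are injective, and $dx = d'x'$ holds if and only if $x = x' \in E$. Colimits of $C$-sets are pointwise, so for each $c \in C$ there is a bijection
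\begin{equation}\label{formula}
  Y[\Gamma](c) \;\cong\; E(c) \;+\; \Gamma_0 \times \bigl(X(c) \setminus E(c)\bigr) \;+\; \Gamma_1 \times \bigl(Y(c) \setminus (dX(c) \cup d'X(c))\bigr),
\end{equation}
natural in $\Gamma$.

\begin{lemma}\label{separation}
If the vertices $v$ and $w$ lie in different connected components of $\Gamma$, then there is a morphism $h \colon Y[\Gamma] \to X +_E X$ with $h\iota_v = j$ and $h\iota_w = j'$.
\end{lemma}

\begin{proof}
Use $j$ on the vertices and $jr$ on the edges in the component of $v$. Use $j'$ and $j'r$ on all other vertices and edges. These choices are compatible, since $j$ and $j'$ agree on $E$.
\end{proof}

For a $\kappa$-ary class $\Phi$, let $\Phi^+$ be the union of $\Phi$ with the weights for images and for $\kappa$-small coproducts.

\begin{proposition}\label{key}
Let $\Phi$ be $\kappa$-ary, and suppose that $\pi_0$ is not a $\Phi^+$-operation. Then, for every $G \in \Op_\Phi(C)$ and every coreflexive pair $d, d' \colon X \pair Y$ of $C$-sets with values in $\Set_\kappa$, we have
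\[
  \Eq(Gd, Gd') = \Eq(Gj, Gj') \subseteq G(X).
\]
\end{proposition}

\begin{proof}
The pair $(d, d')$ factors through $(j, j')$, so the left-hand side contains the right. Suppose that $\xi \in G(X)$ lies in the left-hand side but not in the right. Consider the functions
\[
  \rho_\Gamma \colon \Gamma_0 \to G(Y[\Gamma]), \qquad v \mapsto G(\iota_v)(\xi),
\]
which are natural in $\Gamma$. For an edge $e \colon v \to w$, we have
\[
  \rho_\Gamma(v) = G(\gamma_e) G(d)(\xi) = G(\gamma_e) G(d')(\xi) = \rho_\Gamma(w).
\]
If $v$ and $w$ lie in different components, then the morphism $Gh$ given by Lemma~\ref{separation} sends $\rho_\Gamma(v)$ and $\rho_\Gamma(w)$ to the distinct elements $G(j)(\xi)$ and $G(j')(\xi)$. Hence the image of $\rho$ is isomorphic to $\pi_0$.

By \eqref{formula}, each functor $\Gamma \mapsto Y[\Gamma](c)$ is a $\kappa$-small coproduct of copies of the operations $1$, $\Gamma_0$ and $\Gamma_1$. It is therefore a $\Phi^+$-operation. By Lemma~\ref{operations}(2), so is $\Gamma \mapsto G(Y[\Gamma])$. Then so is the image of $\rho$, a contradiction.
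\end{proof}

\subsection{The main obstruction}

\begin{theorem}\label{obstruction}
Let $\Phi$ be a $\kappa$-ary class of lex weights that contains the weight for images or the weight for pushouts along monomorphisms. If the forgetful 2-functor $\PhiEx \to \Cat$ is monadic, then $\pi_0$ is a $\Phi^+$-operation.
\end{theorem}

\begin{proof}
Suppose that the 2-functor is monadic and that $\pi_0$ is not a $\Phi^+$-operation. Put $A = \Set_\kappa^\R$ and $q = \eq$. Define $s(X, P)$ to be the cokernel pair $X \pair X +_P X$, with the codiagonal as retraction. Then $qs = 1$. Put $Z = sq$ and $\varepsilon' = 1$. Let $\varepsilon \colon sq \tto 1$ be given by the identity on $X$ and the canonical function $X +_E X \to Y$. This makes $q$ a split localisation.

The evaluation functors $A \to \Set_\kappa$ form a coreflexive pair $X \pair Y$ of $A$-sets. By Lemma~\ref{operations}(1), the component of $\varepsilon^\sharp$ at $G \in \Op_\Phi(A)$ is the morphism of coreflexive pairs
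\[
  \bigl(G(X) \pair G(X +_E X)\bigr) \longrightarrow \bigl(G(X) \pair G(Y)\bigr).
\]
By Proposition~\ref{key}, $q$ inverts this morphism. Thus condition (1) of Theorem~\ref{descent} holds. For condition (2), take $\pi \colon A \to \Set_\kappa$ to send a pair to its domain, and $p$ to forget the subset. We conclude that $\Sub_\kappa$ is a $\Phi$-exact category and that $\eq$ is a $\Phi$-exact functor.

The morphism $m \colon (1, \varnothing) \to (1, 1)$ of $\Sub_\kappa$ is monic and epic, but not invertible. It is the value of $\eq$ at the pointwise surjection $(1 \pair 2) \to (1 \pair 1)$, where the first pair consists of the two distinct points of $2$. If $\Phi$ contains the weight for images, then $\eq$ preserves regular epimorphisms, so $m$ is invertible. If $\Phi$ contains the weight for pushouts along monomorphisms, embed $\Sub_\kappa$ in a topos by Theorem~\ref{lex-colimits}(1). The embedding preserves monomorphisms and the cokernel pair of $m$. So $m$ becomes monic and epic, hence invertible, in the topos, and is therefore invertible in $\Sub_\kappa$. Either way we have a contradiction.
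\end{proof}

\subsection{Applications}

\begin{corollary}\label{classical}
The forgetful 2-functors to $\Cat$ from the 2-categories of regular categories, Barr-exact categories, coherent categories, pretoposes and adhesive categories are neither 2-monadic nor pseudomonadic.
\end{corollary}

\begin{proof}
Let $\Theta$ consist of all the weights in Example~\ref{weights}. In each case $\Phi^+ \subseteq \Theta$, with $\kappa = \omega$, so it suffices to show that $\pi_0$ is not a $\Theta$-operation.

Let $\mathcal U$ be a non-principal ultrafilter on $\mathbb N$. The ultraproduct functor $\prod_{\mathcal U} \colon \Set^{\mathbb N} \to \Set$ preserves finite limits, finite coproducts and surjections. It therefore preserves images, finite unions and quotients of equivalence relations. It also preserves pushouts along injections, since the pushout of $X \subseteq Y$ along $X \to X'$ is $X' + (Y \setminus X)$. Let $\Gamma^n$ be the path with $n$ edges. Then $G \mapsto G(\prod_{\mathcal U} \Gamma^n)$ and $G \mapsto \prod_{\mathcal U} G(\Gamma^n)$ are $\Theta$-exact functors extending the same graph, so they are isomorphic by Lemma~\ref{operations}(1). But each $\Gamma^n$ is connected, whereas no finite zigzag joins the two endpoints of $\prod_{\mathcal U} \Gamma^n$. Hence $\pi_0$ is not a $\Theta$-operation.
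\end{proof}

For infinitary conditions, the obstruction has a converse. A \emph{$\kappa$-pretopos} is a Barr-exact category with $\kappa$-small coproducts that are disjoint and stable under pullback.

\begin{theorem}\label{classification}
Let $\kappa$ be uncountable, and let $\Phi$ be a $\kappa$-ary class of lex weights containing those for images and $\kappa$-small coproducts. The following are equivalent.
\begin{enumerate}
  \item $\PhiEx \to \Cat$ is monadic.
  \item Every small $\Phi$-exact category is Barr-exact.
  \item $\PhiEx$ is the 2-category of small $\kappa$-pretoposes and functors preserving finite limits and $\kappa$-small colimits.
  \item $\PhiEx \to \Cat$ is both 2-monadic and pseudomonadic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Since $\Phi^+ = \Phi$, Theorem~\ref{obstruction} shows that $\pi_0$ is a $\Phi$-operation. Let $J \colon B \to \mathscr X$ be a fully faithful $\Phi$-exact functor into a topos, and let $D$ be a graph in $B$. Then $J \circ D^\sharp \cong (JD)^\sharp$. The latter is the restriction to $\Phi$-operations of a cocontinuous lex functor on presheaves, so it sends $\pi_0$ to the coequaliser of $JD$. Thus $B$ is closed in $\mathscr X$ under finite limits and coequalisers, and so is Barr-exact.

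(2) $\Rightarrow$ (3). By Theorem~\ref{lex-colimits}(1), each small $\Phi$-exact category is a $\kappa$-pretopos. For a graph $\Gamma$ in a $\kappa$-pretopos and a finite zigzag shape $z$, let $\Gamma_z$ be the object of zigzags of shape $z$ in $\Gamma$. The image of the endpoint morphism
\begin{equation}\label{zigzags}
  \textstyle\coprod_z \Gamma_z \to \Gamma_0 \times \Gamma_0
\end{equation}
is the equivalence relation generated by $\Gamma$, and its quotient is the coequaliser of $\Gamma$. So a $\kappa$-pretopos has $\kappa$-small colimits, and these are preserved by every regular functor between $\kappa$-pretoposes that preserves $\kappa$-small coproducts. This applies to $\Phi$-exact functors. It also applies to the embedding of a small $\kappa$-pretopos into its topos of sheaves for the $\kappa$-small jointly epic families \cite[Chapter~3]{MR77}. As $\Phi$ is $\kappa$-ary, (3) follows.

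(3) $\Rightarrow$ (4). We claim that a category with finite limits and $\kappa$-small colimits is a $\kappa$-pretopos if and only if the following canonical morphisms are invertible:
\begin{itemize}
  \item $\colim(Y \times_X D) \to Y \times_X \colim D$, for each $\kappa$-small diagram $D$ equipped with a cocone to an object $X$, and each $Y \to X$;
  \item $X \to X \times_{X + Y} X$ and $0 \to X \times_{X + Y} Y$, for all $X$ and $Y$;
  \item the morphism from the coequaliser of the kernel pair of \eqref{zigzags} to the kernel pair of the coequaliser of $\Gamma$, for each graph $\Gamma$.
\end{itemize}
These conditions hold in a topos, and hence in a small $\kappa$-pretopos. Conversely, the first makes colimits stable, so the category is regular. The second makes coproducts disjoint. The third makes equivalence relations effective, since \eqref{zigzags} factors through $\Gamma_1$ when $\Gamma$ is an equivalence relation. Now apply Proposition~\ref{presentations}.

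(4) $\Rightarrow$ (1) is trivial.
\end{proof}

\begin{example}
Regular categories with disjoint stable $\kappa$-small coproducts are not monadic over $\Cat$, for any $\kappa$. Indeed, the operations generated by finite limits, images and coproducts preserve injections, and $\pi_0$ does not.
\end{example}

\section{Changing the forgetful 2-functor}\label{changing}

One might hope to restore monadicity by sending a regular category to its category of monomorphisms, say, or to a whole family of categories of diagrams. We show that no such choice succeeds. The role of cokernel pairs will be played by the following weak reflection.

\begin{lemma}\label{weak-reflection}
Let $\lambda$ be uncountable, and let $P$ be a regular category with fewer than $\lambda$ morphisms. Then $\Lex(P, \Set_\lambda)$ has pushouts. Moreover, there are a functor $\rho \colon \Lex(P, \Set_\lambda) \to \Reg(P, \Set_\lambda)$ and a natural transformation $\nu_N \colon N \to \rho N$ such that every morphism from $N$ to a regular functor extends along $\nu_N$.
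\end{lemma}

\begin{proof}
The category of lex functors $P \to \Set$ is locally finitely presentable, with the representables as its finitely presentable objects \cite{AR94}. Its $\lambda$-presentable objects are the functors whose values have cardinality less than $\lambda$, so these are closed under $\lambda$-small colimits. A lex functor is regular if and only if it is injective with respect to $P(y, -) \to P(x, -)$ for each regular epimorphism $x \to y$. Apply the functorial small object argument to these morphisms. It takes $\omega$ steps, each a pushout of a coproduct of fewer than $\lambda$ of them.
\end{proof}

\begin{theorem}\label{abstract}
For any set $I$, no pseudofunctor $\Reg \to \Cat^I$ is monadic. Hence $\Reg$ is not biequivalent to $\TAlg$ for any 2-monad $T$ on $\Cat^I$, nor to $\PsTAlg$ for any pseudomonad $T$ on $\Cat^I$.
\end{theorem}

\begin{proof}
Suppose that $V$ is monadic. Since it has a left biadjoint, we may assume that its components are $V_i = \Reg(P_i, -)$ for small regular categories $P_i$. Choose an uncountable $\lambda$ such that each $P_i$ has fewer than $\lambda$ morphisms. Put $S = \Set_\lambda$ and $A = S^\R$, so that $V_i A$ is the category of coreflexive pairs in $V_i S$. Note that $V_i S$ is closed under pointwise finite products.

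\emph{The split localisation.} Let $B_i$ have as objects the pairs $(X, E)$ in which $X \in V_i S$, and $E \subseteq X$ is the pointwise equaliser of some coreflexive pair in $V_i S$ with domain $X$. Its morphisms are the natural transformations preserving the subfunctors. Let $q_i \colon V_i A \to B_i$ take equalisers. Given $(X, E)$, let $j, j' \colon X \pair X +_E X$ be the cokernel pair in $\Lex(P_i, S)$. Using Lemma~\ref{weak-reflection}, define
\begin{align*}
  s_i(X, E) &= \bigl((1, \nu j), (1, \nu j') \colon X \pair X \times \rho(X +_E X)\bigr), \\
  Z_i(d, d' \colon X \pair Y) &= \bigl((d, \nu j), (d', \nu j') \colon X \pair Y \times \rho(X +_E X)\bigr),
\end{align*}
where $E = \Eq(d, d')$ in the second line. The retractions are $\pi_1$ and $r\pi_1$ respectively. If $E = \Eq(d, d')$, then $(d, d')$ factors through $(j, j')$, and hence through $(\nu j, \nu j')$. Therefore $\Eq(\nu j, \nu j') = E$, and so $q_i s_i = 1$ and $q_i Z_i = q_i$. Let $\varepsilon$ and $\varepsilon'$ be the identity on $X$, and be given on codomains by $\pi_1$ and $r \times 1$ respectively. This makes $q \colon VA \to B$ a split localisation.

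\emph{Descent.} Let $W \subseteq A^{\mathbf 2}$ be the full subcategory of the arrow category spanned by the morphisms that $\eq \colon A \to \Sub_\lambda$ inverts. A morphism of $V_i A$ is inverted by $q_i$ if and only if its components lie in $W$. The functor $\eq$ preserves finite limits. It sends pointwise surjections to surjections, and pointwise injections to injections that reflect the subsets, and these two classes form a factorisation system on $\Sub_\lambda$. Hence $W$ is closed in $A^{\mathbf 2}$ under finite limits and images, so it is a regular subcategory.

The morphism $VA \to (VA)^{\mathbf 2} \cong V(A^{\mathbf 2})$ classifying $\varepsilon$ factors through $VW$. Its transpose, which classifies $\varepsilon^\sharp$, therefore factors through $W$. So $q$ inverts $V(\varepsilon^\sharp)$, and likewise $V({\varepsilon'}^\sharp)$. Condition (2) of Theorem~\ref{descent} holds with $\pi \colon A \to S$ sending a pair to its domain. We obtain a regular functor $\hat q \colon A \to \hat B$ such that $V_i \hat q$ and $q_i$ invert the same morphisms, for every $i$.

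\emph{The contradiction.} Suppose that every $V_i S$ is a preorder. Since $V$ is locally faithful, every hom-category $\Reg(P, S)$ is then a preorder. Taking $P$ to be free on one object shows that $S$ is a preorder, which is false. So some $V_i S$ contains distinct morphisms $u, v \colon X \pair N$. Consider the following objects of $V_i A$, with the first projections as retractions.
\begin{align*}
  G_0 &= (1, 1 \colon X \pair X), \\
  G_1 &= \bigl((1, u), (1, v) \colon X \pair X \times N\bigr), \\
  G_2 &= \bigl((1, u, u), (1, v, v) \colon X \pair X \times N \times N\bigr).
\end{align*}
The components of the projection $e \colon G_1 \to G_0$ are regular epimorphisms in $A$, and $G_2$ is the pointwise kernel pair of $e$. Both $G_1$ and $G_2$ have equaliser $\Eq(u, v)$, so $q_i$ inverts the diagonal $G_1 \to G_2$. Since $\hat q$ is lex, it sends each component of $e$ to a monomorphism. Since $\hat q$ is regular, that monomorphism is invertible. Thus $q_i$ inverts $e$, so that $\Eq(u, v) = X$. This contradicts $u \neq v$.
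\end{proof}

\section{From regular categories to factorisation systems}\label{factorisation}

It remains to describe the algebras for the pseudomonad induced by $\Reg \to \Cat$.

\begin{definition}
A factorisation system $(\E, \M)$ on a lex category is \emph{stable} if $\E$ is stable under pullback. It is \emph{proper} if $\E$ consists of epimorphisms and $\M$ of monomorphisms. Denote by $\Fact$ the 2-category of small lex categories with a stable proper factorisation system, lex functors preserving both classes, and natural transformations.
\end{definition}

In a lex category, $\E$ consists of epimorphisms if and only if $\M$ contains all diagonals $X \to X \times X$, and in that case $\M$ contains all equalisers. Equipping a regular category with its regular epimorphisms and monomorphisms makes $\Reg$ a full sub-2-category of $\Fact$. The 2-category $\Ex$ of Barr-exact categories is in turn full in $\Reg$.

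\begin{proposition}\label{fact-monadic}
$\Fact \to \Cat$ is 2-monadic and pseudomonadic.
\end{proposition}

\begin{proof}
We use Proposition~\ref{presentations}. To finite limits on $B$, adjoin a functor $\Img \colon B^{\mathbf 2} \to B$ and natural transformations
\[
  X \xrightarrow{\,e_f\,} \Img f \xrightarrow{\,m_f\,} Y
\]
with composite $f$. For all $f \colon X \to Y$ and $g \colon Y' \to Y$, require the invertibility of
\[
  \Img f \to \Img f \times_Y \Img f, \qquad m_{e_f}, \qquad e_{m_f}, \qquad \Img(g^* f) \to g^* \Img f, \qquad e_{\Delta_X}.
\]
Every stable proper factorisation system gives such a structure, by choosing factorisations.

Conversely, given such a structure, let $\E$ consist of the $f$ with $m_f$ invertible, and $\M$ of the $f$ with $e_f$ invertible. Both classes are closed under composition with isomorphisms. The first condition shows that $\M$ consists of monomorphisms. The second and third give $e_f \in \E$ and $m_f \in \M$. A square $(u, v)$ from $f \in \E$ to $f' \in \M$ has the diagonal $e_{f'}^{-1} \circ \Img(u, v) \circ m_f^{-1}$, which is unique because $f'$ is monic. So $(\E, \M)$ is a factorisation system. It is stable by the fourth condition and proper by the fifth.

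A lex functor admits a comparison isomorphism for $\Img$ compatible with $e$ and $m$ if and only if it preserves $\E$ and $\M$. Since each $m_f$ is monic, this isomorphism is unique, and every natural transformation is compatible with it.
\end{proof}

\subsection{Free regular categories}

Let $RC$ be the category of operations of arity $C$ for the weight for images. This is the regular completion of $LC$. By \cite{Car95,HT96}, its objects are the functors isomorphic to the image of a morphism $h^{A'} \to h^A$ of $LC$. The objects of $LC$ are projective in $RC$, by the Yoneda lemma. Let $L_0 \subseteq LC$ be the full subcategory of finite products of the functors $\ev_c$. Every object of $RC$ embeds in an object of $L_0$, because every finitely presentable $C$-set is a quotient of a finite coproduct of representables.

\begin{lemma}\label{injective}
Let $G \subseteq l$ be a subobject in $RC$ of an object $l \in LC$, and let $l' \in L_0$. Then every morphism $G \to l'$ extends to $l$.
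\end{lemma}

\begin{proof}
We may assume that $l' = \ev_c$, that $l = h^A$, and that $G$ is the image of $h^\alpha$ for some $\alpha \colon A \to A'$. The composite $h^{A'} \to G \to \ev_c$ corresponds to an element $y \in A'(c)$. It coequalises the kernel pair of $h^\alpha$, so the two coprojections $A' \pair A' +_A A'$ agree on $y$. Hence $y = \alpha(x)$ for some $x \in A(c)$, and $x$ defines the required extension.
\end{proof}

\begin{proposition}\label{free-fact}
For each $B \in \Fact$, restriction $\Fact(RC, B) \to \Cat(C, B)$ is an equivalence.
\end{proposition}

\begin{proof}
We first show essential surjectivity. Given $D \colon C \to B$, let $\bar D \colon LC \to B$ be its lex extension. Each subobject in $RC$ of an object $l \in LC$ is of the form $\im f$ for some $f \colon l' \to l$ in $LC$. Define $\sigma(\im f)$ to be the $\M$-subobject $\Img(\bar D f)$ of $\bar D l$. This is well defined and monotone, because $\im f \leq \im g$ implies that $f$ factors through $g$, by projectivity. Clearly $\sigma$ preserves top elements, and direct images along morphisms of $LC$. By stability, it preserves binary meets, and inverse images along morphisms of $LC$. By properness, $\sigma(\Eq(t, t')) = \Eq(\bar D t, \bar D t')$ for all parallel $t, t'$ in $LC$.

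Up to equivalence, we may take the objects of $RC$ to be the subobjects $G \subseteq l$ with $l \in L_0$. Put $D^\sharp(G \subseteq l) = \sigma G$. By Lemma~\ref{injective}, a morphism $\theta$ from $G \subseteq l$ to $G' \subseteq l'$ is the restriction of some $t \colon l \to l'$. Then $G \leq t^* G'$, so $\bar D t$ restricts to a morphism $D^\sharp \theta \colon \sigma G \to \sigma G'$. If $t'$ is another choice, then $G \leq \Eq(t, t')$, so $\bar D t'$ has the same restriction. Thus $D^\sharp$ is a functor extending $D$.

The terminal object of $RC$ is $1 \subseteq 1$. Binary products are given by $\pi_1^* G \wedge \pi_2^* G' \subseteq l \times l'$, and equalisers by $G \wedge \Eq(t, t') \subseteq l$. The image of $\theta$ is the direct image $\exists_t G \subseteq l'$. All of these are preserved by $\sigma$. Hence $D^\sharp$ is lex and sends image factorisations to $(\E, \M)$-factorisations, so it is a morphism of $\Fact$.

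For full faithfulness, let $H, H' \in \Fact(RC, B)$. A natural transformation between their restrictions to $C$ extends uniquely to a natural transformation $\alpha$ between their restrictions to $LC$. For each $G \in RC$, choose a regular epimorphism $e \colon k \to G$ and a monomorphism $m \colon G \to l$ with $k, l \in LC$, taking identities if $G \in LC$. Since $He \in \E$ and $H'm \in \M$, there is a morphism $\alpha_G \colon HG \to H'G$ with $\alpha_G \circ He = H'e \circ \alpha_k$. By projectivity, every morphism of $RC$ lifts to a morphism between the chosen covers. As each $He$ is epic, it follows that the $\alpha_G$ are natural, and that they form the only extension of $\alpha$.
\end{proof}

\begin{proposition}\label{free-exact}
For each small category $C$, the free regular category $RC$ is Barr-exact.
\end{proposition}

\begin{proof}
It suffices to show that the pointwise quotient of an equivalence relation $Q$ in $RC$ lies in $RC$. Pulling $Q$ back along a cover does not change the quotient. So we may assume that $Q$ is a relation on $h^X$, for a finitely presentable $C$-set $X$. Choose a cover $h^Y \to Q$. It is given by morphisms $d, d' \colon X \pair Y$ such that
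\[
  Q(N) = \{(wd, wd') \mid w \colon Y \to N\}
\]
for every $C$-set $N$. Since $(1_X, 1_X) \in Q(X)$, the pair $(d, d')$ has a common retraction. We use the notation of Section~\ref{gluing} for this pair.

Suppose that $Y$ is generated by $n$ elements, and let $\Gamma$ be the path with $n + 1$ edges and endpoints $v$ and $v'$. Each $\gamma_e$ witnesses that two consecutive morphisms $\iota$ are related by $Q$. By transitivity, there is a morphism $w \colon Y \to Y[\Gamma]$ with $wd = \iota_v$ and $wd' = \iota_{v'}$. In terms of \eqref{formula}, the image under $w$ of each generator involves at most one edge. So $w$ factors through the subobject $Y[\Gamma']$, for some graph $\Gamma'$ obtained from $\Gamma$ by deleting an edge. The vertices $v$ and $v'$ lie in different components of $\Gamma'$. Composing $w$ with the morphism of Lemma~\ref{separation} shows that $(j, j') \in Q(X +_E X)$.

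The $C$-set $X +_E X$ is the filtered colimit of the $X +_{E'} X$, where $E'$ ranges over the finitely generated subobjects of $E$. Both $Q$ and $h^X$ preserve filtered colimits, so the two coprojections into $X +_{E'} X$ are related by $Q$ for some such $E'$. Choose $\alpha \colon X_0 \to X$ with image $E'$ and with $X_0$ finitely presentable.

If $x, x' \colon X \pair N$ satisfy $x\alpha = x'\alpha$, then they induce a morphism $X +_{E'} X \to N$, so $(x, x') \in Q(N)$. The converse holds because $d\alpha = d'\alpha$. Thus $Q$ is the kernel pair of $h^\alpha$, and its quotient is the image of $h^\alpha$, which lies in $RC$.
\end{proof}

\subsection{The algebras}

\begin{theorem}\label{hull}
The forgetful 2-functors from $\Ex$, $\Reg$ and $\Fact$ to $\Cat$ induce the same pseudomonad $T$, up to equivalence. There is a biequivalence $\PsTAlg \simeq \Fact$ over $\Cat$, under which the comparisons from $\Ex$ and $\Reg$ are the inclusions.
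\end{theorem}

\begin{proof}
By Proposition~\ref{free-fact}, $C \mapsto RC$ is left biadjoint to $\Fact \to \Cat$. By Proposition~\ref{free-exact}, it takes values in $\Ex$. The inclusions $\Ex \subseteq \Reg \subseteq \Fact$ are full, so the biadjunction restricts to $\Reg$ and $\Ex$, and the induced pseudomonads agree. The rest follows from Proposition~\ref{fact-monadic}.
\end{proof}

\begin{example}
Finite posets, with the surjections and the order embeddings, form a $T$-algebra whose underlying category is not regular. The category $\Sub_\kappa$ carries two non-isomorphic $T$-algebra structures. One comes from its being regular, and the other from the surjections and the injections that reflect the subsets. So, although regularity is a property of a category, $T$ is not property-like in the sense of \cite{KL97}.
\end{example}

\section{Future directions}\label{future}

Our results leave several questions open.
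\begin{itemize}
  \item For $\kappa = \omega$, Theorem~\ref{obstruction} shows that a monadic exactness condition with images and finite coproducts must provide coequalisers. We have not decided whether the class of all finite colimits is itself monadic. The presentation in Theorem~\ref{classification} uses the countable coproduct in \eqref{zigzags}.
  \item Theorem~\ref{abstract} is proved only for regular categories. Its proof uses that models are closed under products and that $W$ is closed under the relevant colimits. The first fails for coherent categories, and the second for Barr-exact categories.
  \item We have not identified the algebras for the pseudomonads induced by coherent categories, pretoposes and adhesive categories.
  \item Theorem~\ref{obstruction} does not cover classes that contain neither images nor pushouts along monomorphisms. We do not know whether every monadic exactness condition is generated by ordinary colimits, whose diagrams are not subject to limit conditions.
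\end{itemize}

\appendix

\section{Strictification along faithful pseudomorphisms}\label{appendix}

The following elementary lemma was used in the proof of Theorem~\ref{descent}.

\begin{lemma}\label{strictification}
Let $T$ be a 2-monad on $\Cat^I$, and let $p \colon B \to S$ be a componentwise faithful pseudomorphism from a pseudoalgebra to a strict algebra. Then $B$ is equivalent to a strict algebra.
\end{lemma}

\begin{proof}
We first factor each component of $p$, up to isomorphism, as an equivalence followed by a functor $p' \colon B' \to S$ along which isomorphisms lift uniquely. Consider triples $(y, x, \theta)$ with $y \in B$, $x \in S$ and $\theta \colon py \cong x$. Call two such triples \emph{related} if they have the same $x$ and there is an isomorphism between the objects $y$ that commutes with the $\theta$. Let the objects of $B'$ be a set of representatives for this relation, with morphisms those between the objects $y$ in $B$. Let $p'$ send $(y, x, \theta)$ to $x$, acting on morphisms by $p$ and conjugation. Isomorphisms lift along $p'$ by construction. An isomorphism of $B'$ lying over an identity joins related representatives, so it is an endomorphism, and it is the identity because $p$ is faithful. Hence lifts are unique.

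Transport the pseudoalgebra structure to $B'$, with action $b$, so that $p'$ is a pseudomorphism. Let $a$ be the action on $S$. Lifting the constraint $a \circ Tp' \cong p'b$ along $p'$ gives an isomorphism $b' \cong b$ with $p'b' = a \circ Tp'$. Transport the structure along this isomorphism, so that the constraint of $p'$ becomes the identity. The pseudomorphism axioms now say that $p'$ sends the associativity and unit constraints of $B'$ to whiskerings of those of $S$, which are identities. By uniqueness of lifts, the constraints of $B'$ are identities too.
\end{proof}

\end{document}
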